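\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ax}{\textup{\textsf{AxRel}}}
\newcommand{\Unjp}{\textup{(Unjp)}}
\newcommand{\USym}{\textup{(USym)}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\bv}{\bigvee}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Representation theorems for relational axioms]{Representation theorems for the axioms of relational lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santocanale proposed a set \Ax{} of four equations for the natural join and
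the inner union. He proved that a finite atomistic lattice satisfies them
exactly when its dual is a symmetric, pairwise complete graph. We remove both
hypotheses: an arbitrary lattice satisfies \Ax{} if and only if it has a
representation on a symmetric, pairwise complete graph. We also solve his
problem of separating the two properties. Symmetry corresponds to one new
equation, and the lattices embeddable into lattices of generalized ultrametric
spaces form a variety defined by two equations. Pairwise completeness alone
corresponds to no set of universal sentences. The finite model property that
he conjectured for the equation \Unjp{} follows. Finally, the graph in our
main theorem cannot be required to be transitive, and no finite set of further
equations repairs this: the variety generated by the finite atomistic models
of \Ax{} is not finitely based.
\end{abstract}

\maketitle

\section{Introduction}

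The tables of a relational database form a lattice whose meet is the natural
join and whose join is the inner union; this goes back to Tropashko
\cite{Tro}. If the columns are named in $A$ and the entries come from $D$,
the resulting \emph{relational lattice} $\R(D,A)$ can be described through the
distance $\delta(f,g)=\{a\in A\mid f(a)\neq g(a)\}$ on $D^A$, see
\cite{LMH,San16}. Its elements are the pairs $(X,T)$, with $X\subseteq A$ and
$T\subseteq D^A$, such that $g\in T$ and $\delta(f,g)\subseteq X$ imply
$f\in T$. Meets are intersections, and
\begin{equation}\label{eq:join}
 (X,T)\vee(X',T')=\bigl(X\cup X',\ \{f\mid \delta(f,g)\subseteq X\cup X'
 \text{ for some } g\in T\cup T'\}\bigr).
\end{equation}

Litak, Mikul\'as and Hidders \cite{LMH} began the study of the equations of
these lattices. Santocanale \cite{San16} then proposed a set \Ax{} of four
equations and explained them by three features of the dual structure:
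\begin{enumerate}
\item[P1.] a minimal join-cover has at most one member that is not join-prime;
\item[P2.] the distance is \emph{symmetric};
\item[P3.] it is \emph{pairwise complete}: a step of length $X\cup Y$ splits
 into a step of length $X$ followed by a step of length $Y$.
\end{enumerate}
Property P1 corresponds to one of the four equations, called \Unjp. The main
theorem of \cite{San16}, recalled below as Theorem~\ref{thm:san},
characterizes the \emph{finite atomistic} models of \Ax{} by these features.
That paper also describes the models that are \emph{pluperfect}, that is,
complete, spatial, and such that the covers of completely join-irreducible
elements refine to minimal ones. Both results depend on minimal join-covers,
which a general lattice need not have.

Three questions are raised in \cite{San16}. Is there a representation theorem
behind the characterization? Are there equations corresponding separately to
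P2 and to P3? Does \Unjp{} have the finite model property, as conjectured
there, and is its theory decidable? Later work showed that embeddability into
relational lattices is undecidable \cite{San18a} and that their equational
theory is decidable \cite{San18b}. It concerns the relational lattices rather
than the models of the axioms and, as far as we know, the three questions have
remained open. We answer them here.

We replace the condition $\delta(f,g)\subseteq X$ by an abstract relation
$f\to_X g$, and call the resulting structure a \emph{graph}. A
\emph{representation} of a lattice realizes its elements as pairs $(X,T)$,
with meets and joins computed as above. With \USym{} the new equation of
Section~\ref{sec:graphs}, we prove the following equivalences for \emph{every}
lattice $L$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$L$ satisfies & iff $L$ has a representation on & Theorem\\ \hline
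\Unjp & some graph & \ref{thm:unjp}\\
\Unjp & a pairwise complete graph & \ref{thm:unjp}\\
\Unjp, \USym & a symmetric graph & \ref{thm:sym}\\
\Unjp, \USym & a generalized ultrametric space & \ref{thm:sym}\\
\Ax & a symmetric, pairwise complete graph & \ref{thm:main}
\end{tabular}
\end{center}
The last line is our main result. It extends Santocanale's theorem from finite
atomistic lattices to all lattices. The other lines show that symmetry has an
equation of its own while pairwise completeness has none. They also yield the
conjectured finite model property, even for universal sentences
(Corollary~\ref{cor:fmp}). It was observed in \cite{San16} that a finite
atomistic model of \Ax{} need not be \emph{isomorphic} to the lattice of an
ultrametric space. By the fourth line, every model \emph{embeds} into such a
lattice.

The graphs of the finite atomistic models are moreover transitive, so one may
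hope to add transitivity to the last line. Theorem~\ref{thm:nfb} shows that
this is impossible. It remains impossible if we allow homomorphic images and
add to \Ax{} finitely many equations valid in relational lattices. With the
header constant in the signature the obstacle disappears: the two equations of
\cite{LMH} axiomatize the transitive case (Theorem~\ref{thm:header}).

The method of passing to the lattice of filters and minimizing covers there
was used by Semenova and Wehrung \cite{SW04} for lattices of order-convex
sets, and tight covers are studied in \cite{SW13}. The way in which we apply
each equation of \Ax{} to a cover follows the correspondence arguments of
\cite{San16}. The new point is that covers need not be refined into
join-irreducible elements. It suffices to tell joins of join-prime elements
from the other elements, and to work with covers having two or three members.

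Section~\ref{sec:lattices} collects the lattice theory that we need.
Section~\ref{sec:graphs} defines representations and proves the equations
sound. Sections~\ref{sec:unjp}, \ref{sec:sym} and~\ref{sec:main} prove the
three representation theorems, and Section~\ref{sec:trans} treats
transitivity. The last section deals with the axioms of Litak et al.\ and
lists what remains open.

\section{Some lattice theory}\label{sec:lattices}

For a triple $z=(z_0,z_1,z_2)$, let
\[
 \lambda(z):=z_0\wedge(z_1\vee z_2),\qquad
 \rho(z):=(z_0\wedge z_1)\vee(z_0\wedge z_2)
\]
be the two sides of the distributive law. The set \Ax{} consists of
\begin{gather}
 \begin{split}
 &x\wedge(\lambda(y)\vee\lambda(z)\vee w)\\
 &\qquad\le (x\wedge(\rho(y)\vee\lambda(z)\vee w))\vee
 (x\wedge(\lambda(y)\vee\rho(z)\vee w)),
 \end{split}\tag{Unjp}\\
 \begin{split}
 &x\wedge(y\vee z)\\
 &\qquad\le (x\wedge(y\vee(z\wedge(x\vee y))))\vee
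 (x\wedge(z\vee(y\wedge(x\vee z)))),
 \end{split}\tag{SymPC}\\
 x\wedge((y\wedge z)\vee(y\wedge x)\vee(z\wedge x))\le
 (x\wedge y)\vee(x\wedge z),\tag{VarRL1}\\
 x\wedge((x\wedge y)\vee\lambda(z))\le
 (x\wedge((x\wedge y)\vee\rho(z)))\vee(x\wedge\lambda(z)).\tag{RMod}
\end{gather}

An element $p\neq\bot$ is \emph{prime} if $p\le y\vee z$ implies $p\le y$ or
$p\le z$. In a finite atomistic lattice, a \emph{minimal join-cover} of an
atom $k$ is an inclusion-minimal set of atoms whose join is above $k$. It is
\emph{nontrivial} if it differs from $\{k\}$. The atoms and their minimal
join-covers form the \emph{OD-graph} \cite{Nation}. Write $k\lhd_C k'$ if $k'$
is a non-prime atom, $k'\notin C$, and $C\cup\{k'\}$ is a minimal join-cover
of $k$. The OD-graph is \emph{symmetric} if $k\lhd_C k'$ implies
$k'\lhd_C k$. It is \emph{pairwise complete} if $k\lhd_{C_0\sqcup C_1}k''$
implies $k\lhd_{C_0}k'\lhd_{C_1}k''$ for some $k'$.

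\begin{theorem}[Santocanale \cite{San16}]\label{thm:san}
The finite atomistic models of \Ax{} are the finite atomistic lattices whose
OD-graph is symmetric and pairwise complete and in which each nontrivial
minimal join-cover has exactly one non-prime member.
\end{theorem}

Let now $L$ be any lattice. If $L$ has no greatest element, we adjoin one.
This preserves the equations of $L$, because every finitely generated
sublattice of the new lattice embeds into $L\times\mathbf 2$. It is harmless,
since the conclusions we are after pass to sublattices.

Let $\hL$ be the set of nonempty filters of $L$ ordered by \emph{reverse}
inclusion, and identify each $l\in L$ with its principal filter. Then $\hL$ is
a complete lattice, its joins are intersections, and its least element $\bot$
is the filter $L$. It satisfies the same equations as $L$ \cite[\S I.4]{GLT},
and $\hL=L$ when $L$ is finite. The meet of a nonempty chain $K$ is its union,
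so
\begin{equation}\label{eq:cont}
 x\vee\textstyle\bigwedge K=\bigwedge_{y\in K}(x\vee y).
\end{equation}

We call an element of $\hL$ \emph{irreducible} if it is not the join of two
strictly smaller elements; this includes $\bot$. If $l\not\le m$ in $L$, a
filter maximal among those containing $l$ and omitting $m$ is an irreducible
$f$ with $f\le l$ and $f\not\le m$. Thus each $l\in L$ is a join of
irreducibles. We shall often use that an irreducible $f$ with
$f\le(f\wedge y)\vee(f\wedge z)$ lies below $y$ or below $z$.

The prime filters of $L$ are prime elements of $\hL$. An element of $\hL$ is
\emph{flat} if it is the join of a possibly empty set of primes.

\begin{lemma}\label{lem:flat}
An element $x\in\hL$ fails to be flat if and only if
$x=w\vee\lambda(z)>w\vee\rho(z)$ for some $w,z_0,z_1,z_2\in\hL$.
\end{lemma}

\begin{proof}
The same primes lie below $w\vee\lambda(z)$ and $w\vee\rho(z)$, so an element
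of this form is not flat. Suppose that $x$ is not of this form. If
$x\le w\vee\lambda(z)$, two applications of the assumption give
\begin{align*}
 x=x\wedge(w\vee\lambda(z))&=(x\wedge w)\vee(x\wedge z_0\wedge(z_1\vee z_2))\\
 &=(x\wedge w)\vee(x\wedge z_0\wedge z_1)\vee(x\wedge z_0\wedge z_2)
 \le w\vee\rho(z).
\end{align*}
Using this implication twice, we see that $x\le(w\vee u)\wedge(w\vee v)$
gives $x\le w\vee(v\wedge(w\vee u))$ and then $x\le w\vee(u\wedge v)$.

Let $l\in L$ be outside the filter $x$. Take an ideal $I$ of $L$ that is
maximal among those containing $l$ and disjoint from $x$. For
$u,v\in L\setminus I$ there is $w\in I$ with $w\vee u,w\vee v\in x$. Then
$w\vee(u\wedge v)\in x$, so $u\wedge v\notin I$. Hence $L\setminus I$ is a
prime filter containing $x$ and omitting $l$. Therefore $x$ is an intersection
of prime filters.
\end{proof}

A \emph{cover} of $f\in\hL$ is a finite tuple $(y_1,\dots,y_n)$ in $\hL$ with
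$f\le y_1\vee\dots\vee y_n$. It is \emph{tight} if no member can be replaced
by a strictly smaller element, that is, if it is minimal for the componentwise
order. By \eqref{eq:cont} and Zorn's lemma, a member of a cover can be lowered
to a minimal one while the others stay fixed. Doing so for each member in
turn, we find a tight cover below any given cover.

\begin{lemma}\label{lem:tight}
Let $(y_1,\dots,y_n)$ be a tight cover of an irreducible $f$.
\begin{enumerate}
\item[(a)] If $L$ satisfies \Unjp, then at most one $y_i$ is not flat.
\item[(b)] If $y_i$ is flat and $y_i\le f\vee\bv_{j\neq i}y_j$, then
 $y_i\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $y_1=w_1\vee\lambda(u)>w_1\vee\rho(u)$ and
$y_2=w_2\vee\lambda(z)>w_2\vee\rho(z)$. Put
$w:=w_1\vee w_2\vee y_3\vee\dots\vee y_n$. By \Unjp, $f$ is below
$\rho(u)\vee\lambda(z)\vee w$ or below $\lambda(u)\vee\rho(z)\vee w$. So $y_1$
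or $y_2$ can be lowered, a contradiction.

(b) Each prime below $y_i$ is below $y_i\wedge f$ or below another $y_j$.
Hence $y_i$ can be replaced by $y_i\wedge f$.
\end{proof}

\section{Graphs and representations}\label{sec:graphs}

\begin{definition}
A \emph{graph} over a set $A$ of attributes is a set $F$ of points with binary
relations $\to_X$, for $X\subseteq A$, such that $\to_\emptyset$ is the
equality and $X\subseteq Y$ implies ${\to_X}\subseteq{\to_Y}$. It is
\emph{symmetric}, or \emph{transitive}, if every $\to_X$ is. It is
\emph{pairwise complete} if $f\to_{X\cup Y}g$ implies $f\to_X h\to_Y g$ for
some $h$. It is \emph{finite} if $A$ and $F$ are.
\end{definition}

For $T\subseteq F$, put $\pos XT:=\{f\mid f\to_X g\text{ for some }g\in T\}$.

\begin{definition}
A \emph{representation} of a lattice $L$ on a graph is an injective map
$l\mapsto(X_l,T_l)$ from $L$ to $P(A)\times P(F)$ such that
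\begin{align*}
 X_{l\wedge m}&=X_l\cap X_m, & T_{l\wedge m}&=T_l\cap T_m,\\
 X_{l\vee m}&=X_l\cup X_m, & T_{l\vee m}&=\pos{X_l\cup X_m}(T_l\cup T_m).
\end{align*}
\end{definition}

Taking $l=m$ shows that $\pos{X_l}T_l=T_l$. If the graph $G$ is transitive,
then each $\pos X$ is a closure operator, and the pairs $(X,T)$ with
$\pos XT=T$ form a complete lattice $\LL(G)$. This is a semidirect product in
the sense of \cite{San16}. It is atomistic, with atoms $(\{a\},\emptyset)$ and
$(\emptyset,\{f\})$. A representation on a transitive graph $G$ is the same
thing as a lattice embedding into $\LL(G)$.

A \emph{(generalized) ultrametric space} is a set $F$ with a symmetric map
$\delta\colon F^2\to P(A)$ such that
$\delta(f,g)\subseteq\delta(f,h)\cup\delta(h,g)$, and $\delta(f,g)=\emptyset$
exactly when $f=g$. It is a symmetric, transitive graph, where $f\to_Xg$ means
$\delta(f,g)\subseteq X$. By \eqref{eq:join}, $\R(D,A)=\LL(D^A,\delta)$.

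The equation that will correspond to symmetry is
\begin{equation}
 x\wedge(y\vee\lambda(z))\le y\vee(\lambda(z)\wedge(x\vee y\vee\rho(z))).
 \tag{USym}
\end{equation}
The next proof adapts the verification of \Ax{} in $\R(D,A)$ from
\cite{San16}. What has to be checked is that transitivity is not needed.

\begin{proposition}\label{prop:sound}
Let $L$ have a representation on a graph $G$. Then $L$ satisfies \Unjp. If $G$
is symmetric, then $L$ satisfies \USym. If $G$ is symmetric and pairwise
complete, then $L$ satisfies \Ax.
\end{proposition}

\begin{proof}
The five inequalities hold in $P(A)$, which is distributive, so only points
need to be considered. Write $f\in l$ for $f\in T_l$, and $\to_l$ for
$\to_{X_l}$. Thus $f\to_l g\in l$ implies $f\in l$. Note that
$X_{\lambda(z)}=X_{\rho(z)}$. In each case below, $f$ is a point of the
left-hand side.

\Unjp. The three ternary joins have the same attribute set $X$. Two steps
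$\to_X$ lead from $f$ to a point $g$ of $\lambda(y)$, $\lambda(z)$ or $w$.
Then $g$ is in one of the two ternary joins on the right, and hence so is $f$.

\USym. We have $f\to_{y\vee\rho(z)}g$ with $g\in y$ or $g\in\lambda(z)$. By
symmetry, $g\in x\vee y\vee\rho(z)$. So $g$ is in the right-hand side. This
side is above $y\vee\rho(z)$, so it contains $f$ as well.

Suppose now that $G$ is also pairwise complete. Splitting the step that
witnesses a join, we obtain:
\begin{equation}\label{eq:split}
 \text{if $f\in l\vee m$, then $f\to_l h\in m$ or $f\to_m h\in l$ for some $h$.}
\end{equation}

(SymPC). If $f\to_y h\in z$, then $h\in z\wedge(x\vee y)$ by symmetry, and $f$
is in the first joinand. The other case gives the second joinand.

(RMod). If $f\to_{\lambda(z)}h\in x\wedge y$, then $f$ is in the first
joinand. If $f\to_{x\wedge y}h\in\lambda(z)$, then $h\in x$ by symmetry. So
$f\in(x\wedge y)\vee(x\wedge\lambda(z))$, which is below the right-hand side.

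(VarRL1). Since $(y\wedge z)\vee(y\wedge x)\le y$ and $z\wedge x\le z$, there
is $g$ in $y$ or in $z$ with $f\to_Xg$, where
$X=X_{y\wedge z}\cup X_{y\wedge x}\cup X_{z\wedge x}$. The two cases are
alike, so let $g\in y$. As $X\subseteq X_{x\wedge z}\cup X_y$, we have
$f\to_{x\wedge z}h\to_y g$ for some $h$. Then $h\in x\wedge y$, and
$f\in(x\wedge y)\vee(x\wedge z)$.
\end{proof}

For the converses we use the \emph{standard map} of $L$. Here $A$ is the set
of primes of $\hL$, $F$ is the set of its irreducibles, and
\[
 X_l:=\{p\in A\mid p\le l\},\qquad T_l:=\{f\in F\mid f\le l\}.
\]
This map is injective and satisfies the conditions on $X_{l\wedge m}$,
$X_{l\vee m}$ and $T_{l\wedge m}$. It is therefore a representation on any
graph structure on $F$ with the following two properties:
\begin{enumerate}
\item[(G1)] $f\to_Xg$ implies $f\le g\vee\bv X$;
\item[(G2)] if $f\in T_{l\vee m}$, then $f\to_{X_l\cup X_m}g$ for some
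 $g\in T_l\cup T_m$.
\end{enumerate}

\section{The equation \Unjp}\label{sec:unjp}

\begin{theorem}\label{thm:unjp}
A lattice satisfies \Unjp{} if and only if it has a representation on some
graph. The graph can be chosen transitive and pairwise complete, and also
finite if the lattice is finite.
\end{theorem}

The points required by (G2) come from the following lemma.

\begin{lemma}\label{lem:witness}
Let $l,m\in L$, and let $a\le l\vee m$ in $\hL$ be such that, for all
irreducible $h$ and all $y,z\le l\vee m$ in $\hL$,
\begin{equation}\label{eq:star}
 h\le y\vee z\quad\text{implies}\quad h\le y\vee a\ \text{ or }\ h\le z\vee a.
\end{equation}
For each irreducible $f\le l\vee m$ there is an irreducible $g$, below $l$ or
below $m$, that is minimal with $f\le g\vee a$. If $L$ satisfies \Unjp, then
\eqref{eq:star} holds for $a=\bv(X_l\cup X_m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:star} we may suppose that $f\le l\vee a$. Choose $g\le l$ minimal
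with $f\le g\vee a$. If $g=g_1\vee g_2$, then \eqref{eq:star}, applied to
$g_1\vee a$ and $g_2\vee a$, gives $f\le g_i\vee a$ for some $i$. So $g=g_i$,
and $g$ is irreducible.

For the last claim, take a tight cover of $h$ below $(y,z)$. One of its
members is flat by Lemma~\ref{lem:tight}(a), and every flat element below
$l\vee m$ is below $\bv(X_l\cup X_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unjp}]
One direction is in Proposition~\ref{prop:sound}. Let $L$ satisfy \Unjp. For
$X\neq\emptyset$, let $f\to_Xg$ mean $f\le g\vee\bv X$. This is a transitive
graph satisfying (G1). Lemma~\ref{lem:witness} gives (G2); note that $g=f$
there when $a=\bot$. So the standard map is a representation.

To obtain pairwise completeness, take $F\times P(A)$ as the set of points and,
for $X\neq\emptyset$, put
\[
 (f,Y)\to_X(g,Z)\quad\text{iff}\quad f\to_{X\cup Z}g\ \text{ and }\
 Y\subseteq X\cup Z.
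\]
These relations are reflexive and grow with $X$. They are transitive, because
$(g,Z)\to_X(h,W)$ implies $X\cup Z\subseteq X\cup W$. If $X,X'$ are nonempty
and $(f,Y)\to_{X\cup X'}(g,Z)$, then
\[
 (f,Y)\to_X(g,X'\cup Z)\to_{X'}(g,Z).
\]
The case of an empty $X$ or $X'$ is trivial, so the new graph is pairwise
complete.

Send $l$ to $(X_l,\,T_l\times P(X_l))$. This map is injective and preserves
meets. Let $X=X_l\cup X_m$. If $(f,Y)\to_X(g,Z)$ with $g\in T_l\cup T_m$ and
$Z\subseteq X$, then $f\in T_{l\vee m}$ and $Y\subseteq X$. Conversely, if
$f\to_Xg\in T_l\cup T_m$ and $Y\subseteq X$, then $(f,Y)\to_X(g,\emptyset)$.
So the map is a representation. Both graphs are finite when $L$ is.
\end{proof}

\begin{corollary}\label{cor:pc}
Every finite lattice satisfying \Unjp{} embeds into a finite atomistic lattice
whose OD-graph is pairwise complete and whose nontrivial minimal join-covers
have exactly one non-prime member. Hence no set of universal sentences defines
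pairwise completeness among the finite atomistic models of \Unjp.
\end{corollary}

\begin{proof}
Let $G$ be the second graph of the previous proof. The nontrivial minimal
join-covers in $\LL(G)$ are those of the points $u$. They are the sets
$X\cup\{v\}$, where $v\neq u$ and $X$ is minimal with $u\to_Xv$. Attributes
are prime. If such a cover exists, then $A\neq\emptyset$, and no point is
prime since $(g,Y)\to_A(g,Z)$ for all $Y,Z$. If $X=X_0\sqcup X_1$, then
$u\to_{X_0}h\to_{X_1}v$ for some $h$. By transitivity, the minimality of $X$
implies that of $X_0$ and of $X_1$. This proves the first claim.

Let $E$ be the ultrametric space with two points $f,g$ at distance $\{a,b\}$.
Then $\LL(E)$ is a finite atomistic model of \Unjp{} whose OD-graph is not
pairwise complete. By the first claim it embeds into one whose OD-graph is,
and universal sentences pass to sublattices.
\end{proof}

\section{Symmetry}\label{sec:sym}

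\begin{theorem}\label{thm:sym}
For a lattice $L$ the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ satisfies \Unjp{} and \USym;
\item[(ii)] $L$ has a representation on a symmetric graph;
\item[(iii)] $L$ embeds into the lattice of an ultrametric space.
\end{enumerate}
If $L$ is finite, the space in \textup{(iii)} can be chosen finite.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sound} shows that (iii) implies (i).

Assume (i), and let $f\to_Xg$ mean $f\vee\bv X=g\vee\bv X$. This is a
symmetric graph satisfying (G1). For (G2), let $a=\bv(X_l\cup X_m)$ and take
$g$ from Lemma~\ref{lem:witness}. We must show that $g\le f\vee a$. If $g$ is
flat, then $g\le a$. Otherwise Lemma~\ref{lem:flat} and irreducibility give
$g=\lambda(z)>\rho(z)$ for some $z$. By \USym,
\[
 f\le a\vee(g\wedge(f\vee a\vee\rho(z))),
\]
so $g\le(f\vee a)\vee\rho(z)$ by minimality. Applying \eqref{eq:star} to $g$,
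we get $g\le f\vee a$ or $g\le\rho(z)\vee a$. The second case gives
$f\le\rho(z)\vee a$, against the minimality of $g$. This proves (ii).

Assume (ii). We use a form of the mod~$2$ homology cover of a graph. An
\emph{edge} is a pair $(\{f,g\},X)$ with $f\neq g$ and $f\to_Xg$; its
\emph{label} $X$ is nonempty. For a finite set $\sigma$ of edges, let
$\partial\sigma$ be the set of points of odd degree in $\sigma$. The points of
our space are all the pairs $(f,\sigma)$. With a new attribute $*$, and with
$\sd$ the symmetric difference, put
\[
 \delta((f,\sigma),(g,\tau)):=
 \begin{cases}
  \text{the union of the labels in }\sigma\sd\tau,
   &\text{if }\partial\sigma\sd\{f\}=\partial\tau\sd\{g\},\\
  A\cup\{*\},&\text{otherwise.}
 \end{cases}
\]
The condition in the first case is an equivalence relation, and
$\sigma\sd\tau\subseteq(\sigma\sd\upsilon)\cup(\upsilon\sd\tau)$. So the
triangle inequality holds. An empty distance forces $\sigma=\tau$ and then
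$f=g$. Thus $\delta$ is an ultrametric.

Send $l$ to $(X_l,\{(f,\sigma)\mid f\in T_l\})$. Only the condition on joins
needs proof. Let $X=X_l\cup X_m$, and suppose that
$\delta((f,\sigma),(g,\tau))\subseteq X$ with $g\in T_l\cup T_m$. Then
$\partial(\sigma\sd\tau)=\{f\}\sd\{g\}$, so $\sigma\sd\tau$ contains a possibly
empty path from $f$ to $g$. Its labels are contained in $X$, whence
$f\in T_{l\vee m}$. Conversely, let $f\to_Xg\in T_l\cup T_m$. If $f\neq g$,
then $e=(\{f,g\},X)$ is an edge and $(g,\sigma\sd\{e\})$ is at distance $X$
from $(f,\sigma)$. If $f=g$ there is nothing to show. This proves (iii), and
both constructions preserve finiteness.
\end{proof}

In the setting of Theorem~\ref{thm:san}, the correspondence reads as follows.

\begin{proposition}\label{prop:corr}
A finite atomistic model of \Unjp{} satisfies \USym{} if and only if its
OD-graph is symmetric.
\end{proposition}

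\begin{proof}
Assume \USym, and let $k\lhd_Ck'$ with $C\neq\emptyset$. As $k'$ is a
non-prime atom, there is $z$ with $\lambda(z)=k'$ and $\rho(z)=\bot$. Then
\USym{} gives $k\le\bv C\vee(k'\wedge(k\vee\bv C))$. Since $k\not\le\bv C$, it
follows that $k'\le k\vee\bv C$. Also $k'\not\le\bv C$, so $k'\lhd_{C'}k$ for
some nonempty $C'\subseteq C$. The same argument now gives $k\le k'\vee\bv C'$,
whence $C'=C$.

Conversely, let $k\le x\wedge(y\vee\lambda(z))$ be an atom. Take a minimal
join-cover $C$ of $k$ whose members are below $y$ or below $\lambda(z)$. Its
prime members are below $y\vee\rho(z)$. By Lemma~\ref{lem:tight}(a) there is
at most one other member, and by symmetry that member is below
$x\vee y\vee\rho(z)$. So all of $C$ is below the right-hand side of \USym.
\end{proof}

Corollary~\ref{cor:pc} and Proposition~\ref{prop:corr} together solve the
problem of separating P2 from P3. Our equation is a modification of the
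equation (Sym) of \cite{San16},
\[
 x\wedge(y\vee\lambda(z))\le(x\wedge(y\vee\rho(z)))\vee
 (x\wedge(y\vee(\lambda(z)\wedge(y\vee x)))).
\]
The latter is too strong for symmetry alone. It fails in the lattice $\LL(E)$
of Corollary~\ref{cor:pc} for $x=(\emptyset,\{f\})$, $y=z_2=(\{a\},\emptyset)$,
$z_0=(\{b\},\{g\})$ and $z_1=(\{b\},\{f\})$.

Since all models are now known to have representations, the filtration method
of modal logic \cite{BRV} applies to them.

\begin{corollary}\label{cor:fmp}
If a universal sentence fails in a model of \Unjp, then it fails in a finite
atomistic model of \Unjp. The same holds for \Unjp{} together with \USym. The
universal theories of both varieties, and so their equational theories, are
decidable.
\end{corollary}

\begin{proof}
Let the sentence fail in $L$ under some valuation, and let $K\subseteq L$ be
the set of values of its subterms. Represent $L$ on a graph, symmetric in the
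second case. For an attribute $a$ and a point $f$ put
$\bar a:=\{l\in K\mid a\in X_l\}$ and $\bar f:=\{l\in K\mid f\in T_l\}$. For
$l\in K$ put $\bar X_l:=\{\bar a\mid a\in X_l\}$ and
$\bar T_l:=\{\bar f\mid f\in T_l\}$.

Let $\bar G$ have the $\bar a$ as attributes and the $\bar f$ as points. For
$X\neq\emptyset$, let $\bar f\to_X\bar g$ mean that $l\in\bar g$ implies
$l\in\bar f$ whenever $l\in K$ and $X\subseteq\bar X_l$. In the second case,
replace ``implies'' by ``is equivalent to''. Then $\bar G$ is transitive, and
symmetric in the second case, so $\LL(\bar G)$ satisfies the required axioms.

The map $l\mapsto(\bar X_l,\bar T_l)$ is an injection of $K$ into
$\LL(\bar G)$ that preserves the meets lying in $K$. It also preserves the
joins lying in $K$, because $f\to_{X_l}g$ implies $\bar f\to_{\bar X_l}\bar g$
for $l\in K$. So the sentence fails in $\LL(\bar G)$. This lattice has at most
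$2^{2^{|K|+1}}$ elements, which gives decidability.
\end{proof}

\section{Symmetry together with pairwise completeness}\label{sec:main}

The construction of Section~\ref{sec:unjp} destroys symmetry, and that of
Section~\ref{sec:sym} does not provide pairwise completeness. To have both, we
keep only those steps that come from tight covers.

\begin{theorem}\label{thm:main}
A lattice satisfies \Ax{} if and only if it has a representation on a
symmetric, pairwise complete graph. If the lattice is finite, the graph can be
chosen finite.
\end{theorem}

One direction is in Proposition~\ref{prop:sound}. The other takes up the rest
of this section, in which $L$ satisfies \Ax. For an irreducible $f\in\hL$, the
equations (SymPC), (VarRL1) and (RMod) give the following three rules.
\begin{enumerate}
\item[(S)] If $(y,z)$ is a tight cover of $f$, then $z\le f\vee y$ or
 $y\le f\vee z$.
\item[(V)] If $f\le x_1\vee x_2\vee w$ and $x_1,x_2\le f$, then
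 $f\le x_1\vee w$ or $f\le x_2\vee w$.
\item[(M)] If $f\le y\vee\lambda(z)$ and $y\le f$, then $f\le y\vee\rho(z)$ or
 $f\le\lambda(z)$.
\end{enumerate}
In each case substitute $f$ for $x$. For (V), also substitute $x_1\vee w$ for
$y$ and $x_2\vee w$ for $z$.

Call a member $y_i$ of a tight cover of $f$ a \emph{pivot} if it is not flat,
or if $\bot\neq y_i\le f$. By Lemma~\ref{lem:tight}(b),
\begin{equation}\label{eq:pivot}
 \text{if }\ \bot\neq y_i\le f\vee\textstyle\bv_{j\neq i}y_j,\
 \text{ then $y_i$ is a pivot.}
\end{equation}

\begin{lemma}\label{lem:pivot}
A tight cover $(y_1,\dots,y_n)$ of an irreducible $f$ has at most one pivot.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tight}(a) excludes two members that are not flat. Rule (V)
excludes two members below $f$ and different from $\bot$. It remains to
exclude that $\bot\neq y_1\le f$ and $y_2=w'\vee\lambda(z)>w'\vee\rho(z)$. In
this case put $w:=w'\vee y_3\vee\dots\vee y_n$. By tightness,
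\begin{equation}\label{eq:three}
 f\le y_1\vee w\vee\lambda(z),\qquad f\not\le y_1\vee w\vee\rho(z),\qquad
 f\not\le w\vee\lambda(z).
\end{equation}
Take a tight cover $(v,u)$ of $f$ below $(y_1\vee w,\lambda(z))$. Then
$u=\lambda(u,z_1,z_2)$, while $u':=\rho(u,z_1,z_2)$ is below $\rho(z)$. By
\eqref{eq:three}, $f\not\le v\vee u'$ and $f\not\le u$. In particular $u'<u$,
so $u$ is not flat and $v$ is flat. Rule (M) shows that $v\not\le f$. Hence
$v\not\le f\vee u$ by Lemma~\ref{lem:tight}(b), and (S) gives
$u\le f\vee v\le f\vee w$.

Put $y:=w\vee u$. Then $y=\lambda(y,f,w)$ and $f\le y_1\vee y$, while
$f\not\le y$ by \eqref{eq:three}. Rule (M) gives
$f\le y_1\vee(y\wedge f)\vee w$. By (V), either $f\le y_1\vee w$ or
$f\le(y\wedge f)\vee w\le y$. Both contradict \eqref{eq:three}.
\end{proof}

\begin{definition}
Write $f\Rightarrow_a g$ if $f$ is irreducible, $(a,g)$ is a tight cover of
$f$, both $a$ and $g$ differ from $\bot$, and $g\le f\vee a$.
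\end{definition}

\begin{lemma}\label{lem:step}
If $f\Rightarrow_ag$, then $a$ is flat and $g$ is irreducible.
\end{lemma}

\begin{proof}
By \eqref{eq:pivot}, $g$ is a pivot. So $a$ is not a pivot, and it is flat.
Suppose that $g=g_1\vee g_2$ with $g_1,g_2<g$. Since $(a,g)$ is tight, a tight
cover below $(a,g_1,g_2)$ has the form $(a,g_1',g_2')$ with
$g_1'\vee g_2'=g$. Then $g_1'$ and $g_2'$ differ from $\bot$ and are below
$f\vee a$. By \eqref{eq:pivot} both are pivots, against Lemma~\ref{lem:pivot}.
\end{proof}

\begin{lemma}\label{lem:splitting}
Let $f\Rightarrow_ag$ and $a\le b_0\vee c_0$. Then $a\le b_0$, or $a\le c_0$,
or $f\Rightarrow_bh\Rightarrow_cg$ for some $h$ and some $b\le b_0$,
$c\le c_0$.
\end{lemma}

\begin{proof}
As $a$ is flat, $a=(a\wedge b_0)\vee(a\wedge c_0)$. Since $(a,g)$ is tight, a
tight cover of $f$ below $(a\wedge b_0,a\wedge c_0,g)$ has the form $(b,c,g)$
with $b\vee c=a$. If $b$ or $c$ is $\bot$, one of the first two alternatives
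holds. Suppose that neither is. By \eqref{eq:pivot}, $g$ is a pivot of
$(b,c,g)$. So $b$ and $c$ are not, and \eqref{eq:pivot} gives
\begin{equation}\label{eq:bc}
 b\not\le f\vee c\vee g,\qquad c\not\le f\vee b\vee g.
\end{equation}

Choose $h\le c\vee g$ minimal with $f\le b\vee h$. The cover $(b,h)$ is tight
because $(b,c,g)$ is, and $h\neq\bot$ because $f\not\le a$. By \eqref{eq:bc},
$b\not\le f\vee h$. So (S) gives $h\le f\vee b$, that is, $f\Rightarrow_bh$.

By Lemma~\ref{lem:step}, $h$ is irreducible. Its cover $(c,g)$ is tight, since
a smaller cover of $h$ would give a cover of $f$ smaller than $(b,c,g)$. From
$h\le f\vee b$ and \eqref{eq:bc} we get $c\not\le h\vee g$. So (S) gives
$g\le h\vee c$, that is, $h\Rightarrow_cg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For irreducible $f$ and $g$, let $f\to_Xg$ mean that $f=g$, or that
$f\Rightarrow_ag$ or $g\Rightarrow_af$ for some $a\le\bv X$. This is a
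symmetric graph, finite if $L$ is. It satisfies (G1), since $f\Rightarrow_ag$
implies $f\vee a=g\vee a$.

Let $f\Rightarrow_ag$ with $a\le\bv X\vee\bv Y$. Lemma~\ref{lem:splitting}
gives $f\to_Xh\to_Yg$, where $h=g$ or $h=f$ in the first two alternatives. If
instead $g\Rightarrow_af$, exchange $X$ and $Y$ and use symmetry. So the graph
is pairwise complete.

For (G2), let $f\le l\vee m$ be irreducible, and take a tight cover $(y,z)$
below $(l,m)$. If $y$ or $z$ is $\bot$, then $f\in T_l\cup T_m$. Otherwise (S)
gives $f\Rightarrow_yz$ or $f\Rightarrow_zy$, say the former. By
Lemma~\ref{lem:step}, $z\in T_m$ and $y$ is flat, so that $y\le\bv X_l$. Hence
$f\to_{X_l}z$, and the standard map is a representation.
\end{proof}

When $L$ is finite and atomistic, this construction returns the OD-graph of
Theorem~\ref{thm:san}. Indeed, let $k\lhd_Ck'$ with $C\neq\emptyset$. A tight
cover of $k$ below $(\bv C,k')$ has the form $(a,k')$ with $a$ flat. So $a$ is
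the join of a subset of $C$, and minimality gives $a=\bv C$. As $k'$ is the
only pivot, (S) and \eqref{eq:pivot} give $k\Rightarrow_ak'$. Conversely, if
$k\Rightarrow_ak'$, then tightness gives $k\lhd_Ck'$ for the set $C$ of primes
below $a$.

\section{Transitivity}\label{sec:trans}

Call a graph a \emph{commutator frame} if it is symmetric, pairwise complete
and transitive. For finite $A$, these are the frames of commuting equivalence
relations of modal logic \cite{Kur}. Let $\mathcal C$ be the variety generated
by their lattices. By Theorem~\ref{thm:san}, a finite atomistic model of \Ax{}
is the lattice of a commutator frame: the attributes are the prime atoms, the
points are the other atoms, and $f\to_Xg$ means $f\le g\vee\bv X$. The best
conceivable form of Theorem~\ref{thm:main} would therefore embed every model
of \Ax{} into the lattice of a commutator frame. The next theorem rules this
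out. The \emph{depth} of a term is the height of its syntax tree, variables
having depth $0$.

\begin{theorem}\label{thm:nfb}
For each $n\ge2$ there is a finite lattice outside $\mathcal C$ that satisfies
every equation of depth less than $n$ valid in the finite relational lattices.
Consequently, no subvariety of $\mathcal C$ containing the finite relational
lattices is finitely based. This applies to $\mathcal C$ and to the variety
generated by the finite atomistic models of \Ax.
\end{theorem}

We first give an equation that transports a step along a path of length $n$.
Its variables are $p_0,\dots,p_n$ and $x_0,\dots,x_{n+1}$. Put $p_{n+1}:=p_0$
and define
\begin{align*}
 &&u_i&:=x_{i-1}\wedge(x_i\vee(p_i\wedge(x_{i-1}\vee x_i)))&&(1\le i\le n+1),\\
 s_{n+1}&:=x_{n+1},& s_{i-1}&:=x_{i-1}\wedge(p_i\vee s_i)&&(1\le i\le n+1),\\
 r_n&:=u_{n+1},& r_{i-1}&:=u_i\vee(x_{i-1}\wedge(p_i\vee r_i))&&(1\le i\le n),\\
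 t_n&:=x_{n+1},& t_{i-1}&:=(p_0\vee x_{i-1})\wedge(p_i\vee t_i)&&(1\le i\le n).
\end{align*}

\begin{lemma}\label{lem:ladder}
The inequality $s_0\le r_0\vee(x_0\wedge(p_0\vee t_0))$ holds in $\mathcal C$.
\end{lemma}

\begin{proof}
Fix a valuation in the lattice of a commutator frame, and use the notation of
Proposition~\ref{prop:sound}. By distributivity,
$X_{s_0}\subseteq X_{u_1}\subseteq X_{r_0}$.

Let $f\in s_{i-1}$. By \eqref{eq:split}, there is $f'$ with
$f\to_{p_i}f'\in s_i$ or $f\to_{s_i}f'\in p_i$. In the second case
$f\to_{x_i}f'$, so $f'\in x_{i-1}\vee x_i$ by symmetry, and $f\in u_i$.

We show by descending induction on $i\le n$ that every $f\in s_i$ lies in
$r_i$ or satisfies $f\to_{p_0}g\in t_i$ for some $g$. The case $i=n$ is the
previous paragraph. Let $f\in s_{i-1}$ be outside $r_{i-1}$. Then
$f\notin u_i$, so $f\to_{p_i}f'\in s_i$ for some $f'$, and $f'\notin r_i$. By
induction $f'\to_{p_0}g'\in t_i$ for some $g'$. Transitivity gives
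$f\to_{p_0\vee p_i}g'$, and pairwise completeness gives
$f\to_{p_0}g\to_{p_i}g'$ for some $g$. By symmetry, $g\in t_{i-1}$. The case
$i=0$ proves the lemma.
\end{proof}

Next we define two undirected graphs, in the ordinary sense, with edges
coloured by $A=\{0,\dots,n\}$. The vertices of $\Gamma$ are the subsets of $A$.
For $S\subseteq\{0,\dots,i-1\}$, an $i$-edge joins $S$ to $S\cup\{i\}$; these
edges form a spanning tree. One more $0$-edge joins $\{1,\dots,n\}$ to $A$. So
$\Gamma$ has a single cycle, which has length $2n+2$ and uses all colours.

Let $\pi\colon\Gamma'\to\Gamma$ be the connected double cover. It consists of
two copies of the tree, together with two $0$-edges that join $\{1,\dots,n\}$
in each copy to $A$ in the other. In both graphs, a vertex lies on at most one
edge of each colour.

For either graph $\Delta$, let $Z_i$ be the set of vertices lying on no
$i$-edge. Let $\M(\Delta)$ be the lattice of the pairs $(X,T)$, with
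$X\subseteq A$ and $T$ a set of vertices, such that for each $i\in X$ the set
$T$ contains $Z_i$ and is closed under $i$-edges. Meets are intersections.

No cycle of $\Delta$ uses only two colours $i\neq j$. So every vertex is
connected by $i$- and $j$-edges to a vertex of $Z_i\cup Z_j$. Hence the least
element of $\M(\Delta)$ above an arbitrary pair $(X,T)$ is $(X,c_XT)$, where
\begin{equation}\label{eq:local}
 c_XT=\begin{cases}
 T,&\text{if }X=\emptyset,\\
 Z_i\cup T\cup\{\text{$i$-neighbours of vertices of }T\},&\text{if }X=\{i\},\\
 \text{all vertices},&\text{if }|X|\ge2.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:local}
The lattice $\M(\Gamma')$ satisfies every equation of depth less than $n$ that
holds in $\R(\{0,1\},A)$.
\end{lemma}

\begin{proof}
View $\Gamma$ as a subgraph of the cube $\{0,1\}^A$. An edge of the cube in
direction $i$ that is missing from $\Gamma$ has both ends in $Z_i$. Hence
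$\M(\Gamma)$ consists of the $(X,T)\in\R(\{0,1\},A)$ such that
$Z_i\subseteq T$ for all $i\in X$. This is a sublattice, so the equation holds
in $\M(\Gamma)$.

Fix a valuation $v'$ in $\M(\Gamma')$ and a vertex $f$ of $\Gamma'$. Let $B$
be the ball of radius $n$ about $f$. A shortest path between two distinct
lifts of one vertex projects to a closed walk without backtracking, so it has
length at least $2n+2$. Thus $\pi$ is injective on $B$. Define a valuation $v$
in $\M(\Gamma)$ by $v(x):=(X,c_X\pi(T\cap B))$ when $v'(x)=(X,T)$. Every term
has the same attribute set under $v$ and under $v'$.

Let $t$ be a term of depth at most $d\le n-1$, and let $g$ be at distance at
most $n-1-d$ from $f$. We claim that $g$ is in the value of $t$ under $v'$ if
and only if $\pi(g)$ is in its value under $v$. The map $\pi$ preserves and
reflects membership in $Z_i$, and it commutes with taking $i$-neighbours. For
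a variable, the claim then follows from \eqref{eq:local}, because $g$ and its
neighbours lie in $B$. The induction step is clear for meets. For joins it
follows from \eqref{eq:local}, which refers only to $g$ and its neighbours.

Taking $g=f$, we see that the two sides of the equation agree at $f$. Since
$f$ is arbitrary, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfb}]
By the two lemmas, it suffices to refute the inequality of
Lemma~\ref{lem:ladder} in $\M(\Gamma')$. For $0\le i\le n$, let $f_i$ be the
vertex $\{1,\dots,i\}$ of the first copy. Let $f_{n+1}$ be the $0$-neighbour
of $f_n$, which lies in the second copy. Put $p_i:=(\{i\},Z_i)$ for $i\in A$,
and $x_i:=(\emptyset,\{f_i\})$.

For $1\le i\le n+1$, the vertices $f_{i-1}$ and $f_i$ are joined by an edge
whose colour is the attribute of $p_i$. Hence $x_{i-1}\le p_i\vee x_i$ and
$p_i\wedge(x_{i-1}\vee x_i)=\bot$. It follows that $s_i=x_i$ for all $i$, and
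that all the $u_i$ and all the $r_i$ equal $\bot$.

Each $t_i$ has an empty attribute set. Let $N_i$ be the set of subsets of
$\{0,\dots,i\}$ in the first copy, so that $N_{-1}=\{f_0\}$. Clearly $t_n$
contains no vertex of $N_n$. Every vertex of $N_{i-1}$ lies on an $i$-edge
with both ends in $N_i$. So if $t_i$ contains no vertex of $N_i$, then
$p_i\vee t_i$ contains no vertex of $N_{i-1}$, by \eqref{eq:local}. As
$t_{i-1}\le p_i\vee t_i$, descending induction shows that $f_0$ is not in
$p_0\vee t_0$. Thus the right-hand side of the inequality is $\bot$, while its
left-hand side is $x_0$.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

\subsection*{The axioms of Litak et al.}
In \cite{LMH} the signature contains a constant $H$ for the header. In
$\LL(G)$ it denotes $(A,\emptyset)$. The axioms proposed there are
\begin{gather}
 (H\wedge x\wedge(y\vee z))\vee(y\wedge z)
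 =((H\wedge x\wedge y)\vee z)\wedge((H\wedge x\wedge z)\vee y),\tag{RH1}\\
 x\wedge(y\vee z)
 =(x\wedge((z\wedge H)\vee y))\vee(x\wedge((y\wedge H)\vee z)).\tag{RH2}
\end{gather}
As recalled in \cite{San16}, they imply \Ax. The tools above determine exactly
what they express.

\begin{theorem}\label{thm:header}
A lattice with a constant $H$ satisfies \textup{(RH1)} and \textup{(RH2)} if
and only if it is a homomorphic image of a subalgebra of $\LL(G)$ for some
commutator frame $G$.
\end{theorem}

\begin{proof}
In $\LL(G)$, the two sides of each equation have the same attributes, and
(RH2) is immediate from the formula for joins. In (RH1), the left-hand side is
below the right-hand side because $H$ has no points. Put $a=H\wedge x\wedge y$
and $b=H\wedge x\wedge z$, and let $f$ be a point of the right-hand side. By
\eqref{eq:split}, $f\to_ag\in z$ and $f\to_bg'\in y$ for some $g,g'$. Then
$g\to_{a\vee b}g'$, so $g\to_bh\to_ag'$ for some $h$. As $b\le z$ and
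$a\le y$, we have $h\in y\wedge z$. Since $f\to_{a\vee b}h$, the point $f$ is
in the left-hand side.

Conversely, let $L$ satisfy the two equations. They hold in $\mathbf 2$ with
$H=\bot$, so they survive the adjunction of a greatest element, and they pass
to $\hL$ as lattice equations do. For $a\le H$, (RH1) with $x=a$ gives
$a\wedge(y\vee z)\le(a\wedge y)\vee z$. Applying this twice, we get
$a\wedge(y\vee z)=(a\wedge y)\vee(a\wedge z)$. By Lemma~\ref{lem:flat}, every
element below $H$ is therefore flat. The same instance of (RH1) gives
\begin{equation}\label{eq:mod}
 y\wedge(a\vee z)=a\vee(y\wedge z)\qquad\text{for }a\le H\wedge y.
\end{equation}

The attributes of $G$ are the primes below $H$. Its points are \emph{all}
$x\in\hL$ with $x\not\le H$, and $x\to_Xy$ means $x\vee\bv X=y\vee\bv X$. This
graph is symmetric and transitive. If $x\vee a\vee b=y\vee a\vee b$ with
$a,b\le H$, put $h=(x\vee a)\wedge(y\vee b)$. Then \eqref{eq:mod} gives
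$h\vee a=x\vee a$ and $h\vee b=y\vee b$, and in particular $h\not\le H$. So
$G$ is pairwise complete.

Say that $(X,T)\in\LL(G)$ \emph{lies over} $l\in L$ if $X$ is the set of
attributes below $l$, all points of $T$ are below $l$, and $T$ contains every
irreducible point below $l$. In that case $l=\bv X\vee\bv T$, since $l$ is a
join of irreducibles and $l\wedge H$ is flat. So $l$ is determined by $(X,T)$.
Some pair lies over each $l$: take for $T$ all points below $l$. Also,
$(A,\emptyset)$ lies over $H$.

It remains to see that lying over is compatible with the operations. For meets
this is clear. For joins, let $f\le l\vee m$ be an irreducible point and put
$a=H\wedge(l\vee m)$, which is the join of the attributes below $l$ or $m$. We
need an irreducible point $g$, below $l$ or $m$, with $f\vee a=g\vee a$.
Equation (RH2) gives \eqref{eq:star}, so we may take $g$ from
Lemma~\ref{lem:witness}. By \eqref{eq:mod}, $f\le a\vee(g\wedge(f\vee a))$, and
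minimality gives $g\le f\vee a$. Finally $g\not\le H$, since $f\not\le H$.
\end{proof}

The lattice equations derivable from (RH1) and (RH2) are thus exactly those of
$\mathcal C$. By Theorem~\ref{thm:nfb} they are strictly stronger than \Ax,
and they have no finite basis in the lattice signature.

\subsection*{What remains open}
Corollary~\ref{cor:fmp} does not cover \Ax{} itself, since the filtration used
there need not preserve pairwise completeness. We do not know whether the
variety defined by \Ax{} is generated by its finite members, nor whether its
equational theory is decidable. Theorem~\ref{thm:nfb} shows that the finite
atomistic members do not suffice. We also leave the same two questions open
for $\mathcal C$.

\begin{thebibliography}{99}

\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema, \emph{Modal Logic},
Cambridge University Press, 2001.

\bibitem{GLT} G.~Gr\"atzer, \emph{General Lattice Theory}, second edition,
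Birkh\"auser, 1998.

\bibitem{Kur} A.~Kurucz, Combining modal logics, in \emph{Handbook of Modal
Logic}, Elsevier, 2007.

\bibitem{LMH} T.~Litak, S.~Mikul\'as and J.~Hidders, Relational lattices: from
databases to universal algebra, \emph{J. Log. Algebr. Methods Program.} 85
(2016), 540--573.

\bibitem{Nation} J.~B.~Nation, An approach to lattice varieties of finite
height, \emph{Algebra Universalis} 27 (1990), 521--543.

\bibitem{San16} L.~Santocanale, Relational lattices via duality, in
\emph{Coalgebraic Methods in Computer Science}, LNCS 9608, Springer, 2016,
195--215; arXiv:1602.08349.

\bibitem{San18a} L.~Santocanale, Embeddability into relational lattices is
undecidable, \emph{J. Log. Algebr. Methods Program.} 97 (2018);
arXiv:1607.02988.

\bibitem{San18b} L.~Santocanale, The equational theory of the natural join and
inner union is decidable, in \emph{FoSSaCS 2018}; arXiv:1710.11500.

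\bibitem{SW13} L.~Santocanale and F.~Wehrung, Varieties of lattices with
geometric descriptions, \emph{Order} 30 (2013), 13--38.

\bibitem{SW04} M.~Semenova and F.~Wehrung, Sublattices of lattices of
order-convex sets, I. The main representation theorem, \emph{J. Algebra} 277
(2004), 825--860.

\bibitem{Tro} V.~Tropashko, Relational algebra as non-distributive lattice,
2005, arXiv:cs/0501053.

\end{thebibliography}

\end{document}
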